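\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\facs}{\mathfrak a_{\C}^*}
\newcommand{\ath}{\mathfrak a_\Theta}
\newcommand{\Wth}{W_\Theta}
\newcommand{\rth}{\langle\Theta\rangle}
\newcommand{\out}{\Sigma^+\setminus\langle\Theta\rangle}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\PW}{\operatorname{PW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\begin{document}
\title[The Paley-Wiener theorem for the $\Theta$-spherical transform]
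{A short proof of the Paley-Wiener theorem for the $\Theta$-spherical transform with even multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even multiplicities, \'Olafsson and Pasquale determined the image of the test functions under the $\Theta$-spherical transform, subject to a restriction called Condition~A. We derive their theorem directly from the existence of Opdam's shift operators and the Euclidean Paley-Wiener theorem. The argument also describes the image for every $\Theta$, and it shows exactly how far Condition~A can be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Euclidean space $\fa$, with dual $\fa^*$ and complexified dual $\facs$. Given a compact convex set $C\subset\fa$, we write $C_c^\infty(C)$ for the smooth functions on $\fa$ vanishing outside $C$, and we put $q_C(\mu):=\max_{x\in C}\mu(x)$. An entire function $h$ on $\facs$ belongs to $\PW(C)$ if
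\[
\sup_{\l\in\facs}\,(1+|\l|)^N e^{-q_C(\Re\l)}|h(\l)|<\infty\qquad\text{for all } N\in\N .
\]
Our convention for the Fourier transform is $\widehat u(\l):=\int_\fa u(x)e^{\l(x)}\,dx$.

\begin{Thm}[Paley-Wiener; see \cite{Hor}, Theorem 7.3.1]\label{thm:classical}
The map $u\mapsto\widehat u$ is a bijection from $C_c^\infty(C)$ to $\PW(C)$. With a suitably normalized Lebesgue measure $d\l$, one has $u(x)=\int_{\mu+i\fa^*}\widehat u(\l)e^{-\l(x)}\,d\l$ for every $\mu\in\fa^*$.
\end{Thm}

The subject of this paper is an analog of Theorem \ref{thm:classical} attached to a reduced root system $\Sigma$ spanning $\fa^*$. Let $W$ be its Weyl group, $r_\a$ the reflection in the root $\a$, and $\Pi\subset\Sigma^+$ the simple and the positive roots. Let $m$ be an even multiplicity function: it is $W$-invariant, and $m_\a=2k_\a$ with $k_\a\in\{0,1,2,\dots\}$. A subset $\Theta\subset\Pi$ generates a root subsystem $\rth$ with Weyl group $\Wth$. Set $\l_\a:=\inner\l\a/\inner\a\a$ and
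\begin{gather*}
\ath:=\{x\in\fa:\a(x)>0\text{ for all }\a\in\out\},\\
\delta:=\prod_{\a\in\Sigma^+}(e^\a-e^{-\a})^{m_\a},\qquad
e^-_\Theta(\l):=\prod_{\a\in\out}\ \prod_{j\in\Z,\,|j|<k_\a}(\l_\a-j).
\end{gather*}
The $\Theta$-spherical functions $\varphi_\Theta(\l,\cdot)$, whose definition is recalled in Section \ref{section:sph}, are $\Wth$-invariant functions on the cone $\ath$. They are the kernel of the \emph{$\Theta$-spherical transform}
\[
\mathcal F_\Theta f(\l):=\frac1{|\Wth|}\int_{\ath}f(x)\,\varphi_\Theta(\l,x)\,\delta(x)\,dx .
\]
This is the transform of \cite{OP}, with the group $A=\exp\fa$ identified with $\fa$. From now on, $C$ denotes a compact, convex and $\Wth$-invariant subset of $\ath$.

\begin{Def}[\cite{OP}]\label{def:pw}
The \emph{Paley-Wiener space} $\PW_\Theta(m;C)$ consists of the $\Wth$-invariant meromorphic functions $g$ on $\facs$ such that
\begin{enumerate}
\item $e^-_\Theta\, g\in\PW(C)$;
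\item $\sum_{w\in\Wth\backslash W}g(w\l)$ is entire.
\end{enumerate}
\end{Def}

The pair $(m,\Theta)$ satisfies \emph{Condition A} if at least one of the following holds:
\begin{itemize}
\item[(A$_1$)] $m_\a\le2$ for all $\a\in\out$;
\item[(A$_2$)] $\Pi\setminus\Theta$ consists of one root $\b$, and $\inner\b\a\ge0$ for all $\a\in\out$.
\end{itemize}
Our aim is a short proof of the main result of \cite{OP}.

\begin{Thm}[\'Olafsson-Pasquale]\label{thm:pw}
Under Condition A, the transform $\mathcal F_\Theta$ is a bijection from $C_c^\infty(C)^{\Wth}$ to $\PW_\Theta(m;C)$.
\end{Thm}

For $\Theta=\Pi$ this is the even multiplicity case of Opdam's theorem \cite{OpdActa}, extended to all invariant compact convex sets; for Riemannian symmetric spaces it goes back to Helgason, Gangolli and Rosenberg. Non-compactly causal symmetric spaces had been treated, for special sets $C$, in \cite{AOS}. The survey \cite{OPsurvey} describes this background.

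The proof in \cite{OP} handles the cases $\Theta=\Pi$, $m=2$ and (A$_2$) separately. It uses estimates for the spectral derivatives of the Harish-Chandra series, Opdam's estimates for hypergeometric functions, an earlier regularity theorem for $\varphi_\Theta$, and the inversion formula of \cite{P}. Under (A$_2$), a shift of contour first keeps the support of a wave packet away from the boundary of $\ath$. The exact support then comes from the theorem of \cite{OPsupp}, which rests on Holmgren's uniqueness theorem.

We need none of these results and no distinction of cases. Besides Theorem \ref{thm:classical}, we quote only the existence of the shift operators (Theorem \ref{thm:shift}), which is also the starting point of \cite{OP}. The simplification comes from describing the image one reflection at a time. Consider the even $W$-invariant polynomial
\[
p:=\prod_{\a\in\Sigma^+}p_\a,\qquad p_\a(\l):=\prod_{j=0}^{k_\a-1}(j^2-\l_\a^2).
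\]
It vanishes on the hyperplanes $\l_\a=j$ with $\a\in\Sigma$, $j\in\Z$ and $|j|<k_\a$. We call these hyperplanes \emph{critical}. The zero is double for $j=0$ and simple otherwise.

\begin{Def}
An entire function $h$ on $\facs$ is \emph{balanced} if $h(\l)+h(r_\a\l)=0$ on every critical hyperplane $\l_\a=j$. The balanced elements of $\PW(C)$ form the space $\mathcal B(C)$.
\end{Def}

\begin{Thm}\label{thm:general}
For every $\Theta\subset\Pi$, the map $f\mapsto p\,\mathcal F_\Theta f$ is a bijection from $C_c^\infty(C)^{\Wth}$ to $\mathcal B(C)^{\Wth}$.
\end{Thm}

The main point is that the wave packet of a balanced function can be computed on a contour lying far out in \emph{any} Weyl chamber (Lemma \ref{lemma:cross}). Its support is then found just as in the Euclidean case. Condition A enters only in Section \ref{section:condA}, where an observation on lines and cones shows that $p\cdot\PW_\Theta(m;C)=\mathcal B(C)^{\Wth}$. Appendix \ref{app:sharp}, which the proof does not use, determines when this equality holds for all $C$. We have not found that criterion, or Theorem \ref{thm:general}, in the literature.

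Several ideas below are borrowed. The reduction to the Euclidean transform by a shift operator, formula \eqref{eq:formula} and the statement of Lemma \ref{lemma:poles}(a) are from \cite{OP}. Our proof of that lemma is the classical indicial argument; Laurent expansions along the walls are used in a similar way in \cite{Ch}. Up to normalization, Proposition \ref{prop:balanced} is the defining property of the Baker-Akhiezer function of Chalykh, Veselov and Styrkas \cite{CV,VSC} (see also \cite{F}, \S3.1); we include a direct proof. Integrating such functions over distant contours, so that residues cancel, is a device of Etingof-Varchenko \cite{EV} and Chalykh-Etingof \cite{CE}, who applied it to orthogonality relations in Macdonald theory.

\tableofcontents

\section{Preliminaries}\label{section:prelim}

Define $H_\a\in\fa$ by $\l(H_\a)=2\l_\a$, and let $\fa^+$ be the open positive chamber. The group $W$ acts on functions by $(wf)(x)=f(w^{-1}x)$. Since $\Wth$ permutes $\out$, it preserves $\ath$. A regular point of $\ath$ can be moved by $\Wth$ to a point where all roots of $\Theta$ are positive, that is, into $\fa^+$. Hence
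\begin{equation}\label{eq:disjoint}
\text{the open cones $w\ath$, $w\in W/\Wth$, are pairwise disjoint.}
\end{equation}

Let $P:=\{\l\in\fa^*:\l_\a\in\Z\text{ for all }\a\in\Sigma\}$; this is the weight lattice of $2\Sigma$. Let $\Lambda$ be the set of nonnegative integral combinations of $\Pi$, and write $\nu\le\l$ when $\l-\nu\in2\Lambda$. The element $\rho:=\sum_{\a\in\Sigma^+}k_\a\a$ satisfies $\rho_\a=k_\a$ for $\a\in\Pi$, so $\rho\in P$. For all $\a\in\Sigma^+$ we have $\rho_\a\ge k_\a$, because in $\rho_\a-k_\a=\sum_{\b\in\Sigma^+\setminus\{\a\}}k_\b\b_\a$ a term with $\b_\a<0$ cancels against the term of $r_\a\b$.

Let $\C[P]$ be the span of the $e^\nu$ with $\nu\in P$. It contains $\delta$, which is $W$-invariant. Let $\mathcal R$ be the algebra generated by $\C[P]$ and the $(1-e^{-2\a})^{-1}$, $\a\in\Sigma^+$. Its elements are meromorphic on $\fa_\C$, with periods $\pi iH_\a$ and with poles only along the \emph{walls} $\a=\pi in$, $n\in\Z$. An entire element of $\mathcal R$ is a rational function without poles on a complex torus, and therefore lies in $\C[P]$.

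On $\fa^+$, the geometric series expands each element of $e^\l\mathcal R$ uniquely as $\sum_\nu c_\nu e^\nu$. The $\nu$ with $c_\nu\neq0$ are its \emph{exponents}. The words ``maximal'' and ``lower'' will refer to the order $\le$.

We shall also use the following standard fact.

\begin{Lemma}\label{lemma:division}
Let $K\subset\fa$ be compact and convex, let $h\in\PW(K)$, and let $q$ be a product of factors $\l_\a-j$. If $h/q$ is entire, then $h/q\in\PW(K)$.
\end{Lemma}
\begin{proof}
It suffices to treat $q=\l_\a-j$. The estimate is clear where $|q(\l)|\ge1$. At the other points, apply the maximum principle to $z\mapsto(h/q)(\l+z\a)$ on the disc $|z|\le2$, on whose boundary $|q|\ge1$.
\end{proof}

\section{$\Theta$-spherical functions and the shift operator}\label{section:sph}

Let $L_\fa$ be the Laplacian of $\fa$, and let $\partial_\a$ be the directional derivative with $\partial_\a e^\l=\inner\l\a e^\l$. For generic $\l$, that is, outside a countable union of hyperplanes, the \emph{Harish-Chandra series} $\Phi_\l$ is the unique solution on $\fa^+$ of the form $e^{\l-\rho}+(\text{lower terms})$ of the equation
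\begin{equation}\label{eq:eigen}
L\chi=\big(\inner\l\l-\inner\rho\rho\big)\chi,\qquad
L:=L_\fa+\sum_{\a\in\Sigma^+}m_\a\coth\a\;\partial_\a .
\end{equation}
Put $b_\a(\l):=\prod_{j=0}^{k_\a-1}(\l_\a+j)$ and $b:=\prod_{\a\in\Sigma^+}b_\a$, so that $p(\l)=b(\l)b(-\l)$. With $d:=\sum_{\a\in\out}k_\a$, the $c$-functions of \cite{OP} are
\[
c^+_\Theta:=\prod_{\a\in\Sigma^+\cap\rth}b_\a^{-1},\qquad
c^-_\Theta:=(-1)^d\prod_{\a\in\out}b_\a^{-1}.
\]
The second one is $\Wth$-invariant. The \emph{$\Theta$-spherical function} is the $\Wth$-invariant extension to $\ath$ of the function given on $\fa^+$ by
\begin{equation}\label{eq:defphi}
\varphi_\Theta(\l,\cdot):=c^-_\Theta(\l)\sum_{w\in\Wth}c^+_\Theta(w\l)\Phi_{w\l}
=(-1)^d\sum_{w\in\Wth}\frac{\Phi_{w\l}}{b(w\l)} .
\end{equation}

\begin{Thm}[Opdam \cite{Opd88}; see \cite{HS}, Part I, Theorem 3.4.3, Corollaries 3.1.4 and 3.4.4]\label{thm:shift}
There is a $W$-invariant differential operator $D$ with coefficients in $\mathcal R$ such that, on $\fa^+$ and for generic $\l$,
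\[
De^\l=b(-\l)\Phi_\l\qquad\text{and}\qquad M\Phi_\l=b(\l)e^\l .
\]
Here $M$ is the formal transpose of $\delta D$ with respect to $dx$.
\end{Thm}

Thus $D$ is the shift operator raising the multiplicity from $0$ to $m$, and $M$ is the one lowering it back. For all $\l\in\facs$ we define
\[
\psi_\l:=De^\l,\qquad\Psi_\l:=\delta\psi_\l .
\]
The function $e^{-\l}\psi_\l$ is a polynomial in $\l$ with coefficients in $\mathcal R$. By analytic continuation, $\psi_\l$ is therefore a meromorphic solution of \eqref{eq:eigen} on $\fa_\C$ for \emph{every} $\l$, and
\begin{gather}
\psi_{w\l}(wx)=\psi_\l(x)\quad(w\in W),\qquad M\psi_\l=p(\l)e^\l,\label{eq:psi}\\
\psi_\l=b(-\l)e^{\l-\rho}+(\text{lower terms})\quad\text{on }\fa^+.\label{eq:top}
\end{gather}

\begin{Lemma}\label{lemma:poles}
\begin{enumerate}
\item[(a)] Each $\Psi_\l$ is entire on $\fa_\C$. The operators $\delta D$ and $M$ have entire coefficients.
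\item[(b)] If $n\in\Z$ and $n\l_\a\in\Z$, then $\psi_\l+\psi_{r_\a\l}$ has no pole along the wall $\a=\pi in$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take as coordinates $t=\a-\pi in$ and the orthogonal projection onto $\ker\a$. Near a point which lies on the wall $t=0$ and on no other wall,
\[
L=\inner\a\a\big(\partial_t^2+m_\a t^{-1}\partial_t\big)+L',
\]
where $L'$ has holomorphic coefficients and order at most one in $\partial_t$. Suppose a meromorphic solution of \eqref{eq:eigen} has a pole of order $N>0$ along $t=0$. The coefficient of $t^{-N-2}$ in the equation gives $N(N+1)=m_\a N$, so $N=m_\a-1$.

Since $\delta$ vanishes to order $m_\a$ along the wall, $\Psi_\l$ has no poles. The coefficients of $\delta D$ are those of the polynomial $\l\mapsto e^{-\l}\Psi_\l$, hence linear combinations of its values. This proves (a).

By \eqref{eq:psi} and periodicity, $\psi_\l(r_\a x+\pi inH_\a)=e^{2\pi in\l_\a}\psi_{r_\a\l}(x)$. So the solution in (b) is even in $t$, and it cannot have a pole of the odd order $m_\a-1$.
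\end{proof}

By Theorem \ref{thm:shift}, the definition \eqref{eq:defphi} becomes
\begin{equation}\label{eq:formula}
\varphi_\Theta(\l,\cdot)=\frac{(-1)^d}{p(\l)}\sum_{w\in\Wth}\psi_{w\l}.
\end{equation}
The right-hand side is $\Wth$-invariant. It is real analytic on $\ath$ by Lemma \ref{lemma:poles}(b), because $\ath$ meets only the walls $\a=0$ with $\a\in\rth$. Hence \eqref{eq:formula} holds on all of $\ath$.

\begin{Prop}\label{prop:balanced}
For every $x$, the function $\l\mapsto\Psi_\l(x)$ is balanced.
\end{Prop}
\begin{proof}
We must show that $\chi:=\psi_\l+\psi_{r_\a\l}$ is zero when $\l$ lies on a critical hyperplane $\l_\a=j$. By \eqref{eq:psi} we may take $\a$ simple, and by exchanging $\l$ and $r_\a\l$ we may take $0\le j<k_\a$. By continuity we may also assume that $\inner\mu{\mu-2\l}\ne0$ for all $\mu\in2\Lambda\setminus\R\a$, since each such $\mu$ excludes only a proper affine subspace of the hyperplane.

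Suppose $\chi\neq0$. As $r_\a\l=\l-2j\a$, we have $\chi\in e^\l\mathcal R$, and all its exponents are $\le\l-\rho$. Let $\nu=\l-\rho-\mu$ be a maximal one. Since $Le^\eta=\inner\eta{\eta+2\rho}e^\eta+(\text{lower terms})$ for every $\eta$, the coefficient of $e^\nu$ in \eqref{eq:eigen} gives $\inner\mu{\mu-2\l}=0$. So $\mu$ is a nonnegative multiple of $\a$, and the integer $\nu_\a$ satisfies
\[
\nu_\a\le j-k_\a<0 .
\]

Now let $\delta':=\delta/(e^\a-e^{-\a})^{m_\a}=e^\sigma+(\text{lower terms})$, where $\sigma=2\rho-m_\a\a$ is fixed by $r_\a$. By both parts of Lemma \ref{lemma:poles}, the function $\delta'\chi\in e^\l\mathcal R$ is entire. It is thus a finite sum of exponentials. It is $r_\a$-invariant, and $\nu+\sigma$ is one of its maximal exponents. But then $r_\a(\nu+\sigma)=\nu+\sigma-2\nu_\a\a$ is a strictly larger exponent, a contradiction.
\end{proof}

\section{Transforms of test functions}\label{section:into}

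For $f\in C_c^\infty(C)^{\Wth}$ set
\[
\mathcal Tf(\l):=\int_\fa f(x)\Psi_\l(x)\,dx=\widehat{Mf}(\l).
\]
The integration by parts is permitted by Lemma \ref{lemma:poles}(a). By \eqref{eq:psi} the function $\mathcal Tf$ is $\Wth$-invariant, and so \eqref{eq:formula} gives
\begin{equation}\label{eq:FT}
p\,\mathcal F_\Theta f=(-1)^d\,\mathcal Tf .
\end{equation}

\begin{Prop}\label{prop:into}
The map $\mathcal T$ sends $C_c^\infty(C)^{\Wth}$ injectively into $\mathcal B(C)^{\Wth}$.
\end{Prop}
\begin{proof}
Since $Mf\in C_c^\infty(C)$, we have $\mathcal Tf\in\PW(C)$. It is balanced by Proposition \ref{prop:balanced}.

For the injectivity we use the Jacobi polynomials, obtained from the shift operator as in \cite{Opd88,HS}. For dominant $\nu\in P$, let $S_\nu$ be the sum of the $\psi_\l$ over the orbit $W(\nu+\rho)\subset P$. By Lemma \ref{lemma:poles}(b) it has no pole along any wall, so $S_\nu\in\C[P]^W$. By \eqref{eq:top},
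\[
S_\nu=b(-\nu-\rho)e^\nu+(\text{lower terms}),
\]
and $b(-\nu-\rho)\ne0$ because $(\nu+\rho)_\a\ge k_\a$ for all $\a\in\Sigma^+$. Only finitely many dominant weights lie below a given one. By induction, the $S_\nu$ therefore span $\C[P]^W$.

If $\mathcal Tf=0$, it follows that $\int f\delta S\,dx=0$ for all $S\in\C[P]^W$. Hence $\widetilde f:=\sum_{w\in W}wf$ satisfies $\int\widetilde f\delta e^\nu\,dx=0$ for all $\nu\in P$. The Stone-Weierstrass theorem yields $\widetilde f\delta=0$, so $\widetilde f=0$. By \eqref{eq:disjoint} we have $\widetilde f=|\Wth|f$ on $\ath$. Thus $f=0$.
\end{proof}

\section{Wave packets}\label{section:wave}

Let $\Omega:=\{\mu\in\fa^*:|\mu_\a|>k_\a\text{ for all }\a\in\Sigma\}$. This set is $W$-invariant and meets each Weyl chamber in a nonempty convex set. Note that $|p_\a(\l)|\ge1$ whenever $|\Re\l_\a|>k_\a$. For $h\in\mathcal B(C)$ and $\mu\in\Omega$, the \emph{wave packet}
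\begin{equation}\label{eq:wave}
F_\mu(x):=\int_{\mu+i\fa^*}\frac{h(\l)\Psi_{-\l}(x)}{p(\l)}\,d\l
\end{equation}
is a smooth function on $\fa$. Indeed, $e^{\l(x)}\Psi_{-\l}(x)$ is a polynomial in $\l$ with smooth coefficients, so we may differentiate under the integral sign.

\begin{Lemma}\label{lemma:cross}
The function $F_\mu$ does not depend on $\mu\in\Omega$.
\end{Lemma}
\begin{proof}
Fix $x$ and put $G(\l):=h(\l)\Psi_{-\l}(x)$. Then $G\in\PW(K)$ for some ball $K$ about $0$. By Cauchy's theorem, $F_\mu(x)$ depends only on the chamber containing $\mu$. It remains to compare two adjacent chambers, separated by $\a^\perp$, say. Choose $\mu_0$ in their common face, so far from the other walls that on the segment joining
\[
\mu:=\mu_0+(k_\a+1)\a\qquad\text{and}\qquad r_\a\mu=\mu_0-(k_\a+1)\a
\]
the inequalities defining $\Omega$ hold for all roots other than $\pm\a$. The substitution $\l\mapsto r_\a\l$ gives
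\[
F_\mu(x)-F_{r_\a\mu}(x)=\int_{\mu+i\fa^*}\frac{G(\l)-G(r_\a\l)}{p(\l)}\,d\l .
\]

Both factors of $G$ are balanced. Hence $G=r_\a G$ on each critical hyperplane $\l_\a=j$, and for $j=0$ both factors vanish there. So $p_\a$ divides $G-r_\a G$, and the quotient lies in $\PW(K)$ by Lemma \ref{lemma:division}. Since $|p/p_\a|\ge1$ over the whole segment, we may move the contour to $\mu_0+i\fa^*$. This contour is stable under $r_\a$, while the integrand changes sign under $r_\a$. The integral is therefore zero.
\end{proof}

\begin{Prop}\label{prop:onto}
Every $h\in\mathcal B(C)^{\Wth}$ equals $\mathcal Tf$ for some $f\in C_c^\infty(C)^{\Wth}$.
\end{Prop}
\begin{proof}
Write $F$ for the common value of the $F_\mu$. We show that $f:=F/\delta$ has the required properties.

\emph{Support.} If $x\notin C$, there is a regular $\mu\in\fa^*$ with $\mu(x)>q_C(\mu)$. For large $t$ we have $t\mu\in\Omega$, and
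\[
|F(x)|=|F_{t\mu}(x)|\le c\,e^{t(q_C(\mu)-\mu(x))}
\]
with $c$ independent of $t$. Letting $t\to\infty$ gives $F(x)=0$.

\emph{Invariance.} For $w\in\Wth$, the substitution $\l\mapsto w\l$ and \eqref{eq:psi} give $F_{w\mu}(wx)=F_\mu(x)$. So $F$ is $\Wth$-invariant.

\emph{Smoothness.} If $\a\in\rth$, then
\[
2F(x)=F(x)+F(r_\a x)=\int_{\mu+i\fa^*}\frac{h(\l)}{p(\l)}\,\big(\Psi_{-\l}+\Psi_{-r_\a\l}\big)(x)\,d\l .
\]
By Lemma \ref{lemma:poles}(b), the integrand vanishes to order at least $m_\a$ on $\ker\a$. Hence so does $F$. The same is true if $\a\notin\rth$, for then $\ker\a$ misses $C$. By Taylor's formula, applied to one hyperplane after another, $F$ is a smooth multiple of $\prod_{\a\in\Sigma^+}\a^{m_\a}$, and hence of $\delta$. Thus $f\in C_c^\infty(C)^{\Wth}$.

\emph{Transform.} At regular points $x$, equation \eqref{eq:psi} gives
\[
Mf(x)=\int_{\mu+i\fa^*}\frac{h(\l)}{p(\l)}\,M\psi_{-\l}(x)\,d\l=\int_{\mu+i\fa^*}h(\l)e^{-\l(x)}\,d\l .
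\]
By continuity the outer terms agree on all of $\fa$. Theorem \ref{thm:classical} now shows that $\mathcal Tf=\widehat{Mf}=h$.
\end{proof}

In view of \eqref{eq:FT}, Propositions \ref{prop:into} and \ref{prop:onto} prove Theorem \ref{thm:general}.

\section{Condition A and the end of the proof}\label{section:condA}

It remains to compare the two descriptions of the image. One inclusion always holds.

\begin{Lemma}\label{lemma:easy}
If $h\in\mathcal B(C)^{\Wth}$, then $h/p\in\PW_\Theta(m;C)$.
\end{Lemma}
\begin{proof}
A balanced function vanishes on $\l_\a=0$ when $k_\a>0$. If it is also $r_\a$-invariant, then it vanishes on every critical hyperplane $\l_\a=j$, and to second order for $j=0$; that is, $p_\a$ divides it. Hence $h$ is divisible by
\begin{equation}\label{eq:quot}
\frac p{e^-_\Theta}=\pm\prod_{\a\in\Sigma^+\cap\rth}p_\a\ \prod_{\a\in\out,\ k_\a>0}\l_\a ,
\end{equation}
and Lemma \ref{lemma:division} gives property (1) of Definition \ref{def:pw}. The function $\sum_{w\in W}wh$ is balanced and $W$-invariant, so $p$ divides it. This is property (2).
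\end{proof}

For the other inclusion we use only the following consequence of Condition A.

\medskip
\noindent{\bf Condition B.} \emph{$H_\a\in\overline{\ath}$ for every $\a\in\out$ with $m_\a>2$.}

\begin{Lemma}\label{lemma:AB}
Condition A implies Condition B.
\end{Lemma}
\begin{proof}
Under (A$_1$) there is nothing to check. Assume (A$_2$), and let $\a\in\out$. Choose $w\in\Wth$ with $\inner{w\a}\gamma\ge0$ for all $\gamma\in\Theta$. As $w\a\in\out$, we also have $\inner{w\a}\b\ge0$. So $wH_\a\in\overline{\fa^+}$, whence $H_\a\in\overline{\ath}$.
\end{proof}

\begin{Lemma}\label{lemma:lines}
Assume Condition B. If $g\in\PW_\Theta(m;C)$, then $pg\in\mathcal B(C)^{\Wth}$.
\end{Lemma}
\begin{proof}
By property (1), $h:=pg$ equals $\widehat u$ for some $u\in C_c^\infty(C)^{\Wth}$. By \eqref{eq:quot}, $h$ vanishes on the critical hyperplanes $\l_\a=j$ for which $\a\in\rth$ or $j=0$. So we need only prove that $h+r_\a h=0$ on $\l_\a=j$ when $\a\in\out$ and $0<|j|<k_\a$. In this case $m_\a>2$.

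For a test function $v$ and $y\in\ker\a$, set
\[
Rv(y):=\int_\R v(y+tH_\a/2)\,e^{jt}\,dt .
\]
Up to a constant, the restriction of $\widehat v$ to $\l_\a=j$ is the Fourier transform of $Rv$. Our claim is thus that $Ru+R(r_\a u)=0$. By property (2), $p$ divides $\sum_{w\in W/\Wth}wh$, so
\begin{equation}\label{eq:sum}
\sum_{w\in W/\Wth}R(wu)=0 .
\end{equation}

Fix $y$ and let $\ell:=y+\R H_\a$. Suppose that $R(wu)(y)\neq0$. Then $\ell$ meets $w\ath$. Moreover $w^{-1}\a\notin\rth$, for otherwise $wh$ would vanish on $\l_\a=j$. By Condition B, one of $\pm H_\a$ lies in $w\overline{\ath}$. Hence the convex cone $w\ath$ contains an end of the line $\ell$. A line has two ends, so by \eqref{eq:disjoint} at most two terms of \eqref{eq:sum} are nonzero at $y$.

If $\ell$ meets $\ath$, then $\ath$ contains one end of $\ell$ and the different cone $r_\a\ath$ contains the other. In this case \eqref{eq:sum} reads $Ru(y)+R(r_\a u)(y)=0$. If $\ell=r_\a\ell$ misses $\ath$, then both of these terms are zero.
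\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}]
By Lemmas \ref{lemma:easy}, \ref{lemma:AB} and \ref{lemma:lines}, multiplication by $p$ is a bijection from $\PW_\Theta(m;C)$ to $\mathcal B(C)^{\Wth}$. Now apply Theorem \ref{thm:general}.
\end{proof}

\appendix
\section{Sharpness of Condition B}\label{app:sharp}

\begin{Prop}
Let $\Sigma$ be irreducible. Then $\mathcal F_\Theta$ maps $C_c^\infty(C)^{\Wth}$ onto $\PW_\Theta(m;C)$ for every $C$ if and only if Condition B holds.
\end{Prop}
\begin{proof}
Sufficiency was shown in Section \ref{section:condA}. Suppose that $\a\in\out$ has $m_\a>2$ and $H_\a\notin\overline{\ath}$. Pick $x_1=y+t_1H_\a/2\in\fa^+$, with $y\in\ker\a$. For all large $t$ the point $y+tH_\a/2$ lies in one chamber $w^{-1}\fa^+$; let $x_2=y+t_2H_\a/2$ be such a point. The root $\gamma:=w\a$ is then dominant. By irreducibility it involves every simple root, so $\gamma\in\out$. Also $\gamma\notin\Wth\a$, because $H_\gamma\in\overline{\ath}$.

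Take a nonzero radial test function $\phi\ge0$, supported in a ball $K$ so small that $x_1+K$ and $wx_2+K$ lie in $\fa^+$. Let $C\subset\ath$ be the convex hull of the $\Wth$-orbits of these two balls. Define
\[
g_s(\l):=\frac{\widehat\phi(\l)\,e^{\l(x_s)}}{(\l_\a^2-1)\cosh t_s}\quad(s=1,2),\qquad
g:=\sum_{v\in\Wth}v(g_1-wg_2).
\]
The denominator of each term of $g$ divides $e^-_\Theta$, so $g$ has property (1). From
\[
(g_s+r_\a g_s)(\l)=\frac{2\widehat\phi(\l)e^{\l(y)}}{\l_\a^2-1}\cdot\frac{\cosh(t_s\l_\a)}{\cosh t_s}
\]
we see that $(1+r_\a)(g_1-g_2)$ is entire. Hence so is $\sum_{v\in W}vg=|\Wth|\sum_{v\in W}v(g_1-g_2)$. Thus $g\in\PW_\Theta(m;C)$.

The only terms of $g$ with poles along $\l_\a=\pm1$ are the $vg_1$ with $v\a=\a$. Consequently $(\l_\a^2-1)(g+r_\a g)$ restricts on $\l_\a=1$ to
\[
2\widehat\phi(\l)\sum_{v\in\Wth,\ v\a=\a}e^{\l(vy)},
\]
which is positive for real $\l$. Since $p$ has a simple zero along this hyperplane, $pg$ is not balanced. By Theorem \ref{thm:general}, $g$ is not in the image of $\mathcal F_\Theta$.
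\end{proof}

\begin{Ex}
For $\Sigma$ of type $A_2$, $m=4$ and $\Theta=\emptyset$, Condition B fails. So Condition A cannot simply be omitted from Theorem \ref{thm:pw}. On the other hand, let $\Sigma$ be of type $B_3$, with multiplicity $4$ on the short roots and $2$ on the long roots, and let $\Pi\setminus\Theta=\{e_2-e_3\}$. The short roots in $\out$ are $e_1$ and $e_2$, and they pair nonnegatively with every root of this set. Hence Condition B holds. Condition A does not, since $\inner{e_2-e_3}{e_1+e_3}<0$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{AOS} N.~B. Andersen, G. \'Olafsson and H. Schlichtkrull, \emph{On the inversion of the Laplace and Abel transforms for causal symmetric spaces}, Forum Math. \textbf{15} (2003).

\bibitem{Ch} O.~A. Chalykh, \emph{Darboux transformations for multidimensional Schr\"odinger operators}, Russian Math. Surveys \textbf{53} (1998), no.~2.

\bibitem{CE} O. Chalykh and P. Etingof, \emph{Orthogonality relations and Cherednik identities for multivariable Baker-Akhiezer functions}, Adv. Math. \textbf{238} (2013), 246--289; arXiv:1111.0515.

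\bibitem{CV} O.~A. Chalykh and A.~P. Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990), 597--611.

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Orthogonality and the qKZB-heat equation for traces of $U_q(\mathfrak g)$-intertwiners}, Duke Math. J. \textbf{128} (2005), 83--117.

\bibitem{F} M. Feigin, \emph{Bispectrality for deformed Calogero-Moser-Sutherland systems}, arXiv:math-ph/0503020.

\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{OP} G. \'Olafsson and A. Pasquale, \emph{A Paley-Wiener theorem for the $\Theta$-spherical transform: the even multiplicity case}, arXiv:math/0304361. Published, with ``$\Theta$-hypergeometric'' in the title, in J. Math. Pures Appl. \textbf{83} (2004), 869--927. We refer to the arXiv version.

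\bibitem{OPsurvey} G. \'Olafsson and A. Pasquale, \emph{Paley-Wiener theorems for the $\Theta$-spherical transform: an overview}, Acta Appl. Math. \textbf{81} (2004), 275--309; arXiv:math/0311246.

\bibitem{OPsupp} G. \'Olafsson and A. Pasquale, \emph{Support properties and Holmgren's uniqueness theorem for differential operators with hyperplane singularities}, J. Funct. Anal. \textbf{239} (2006), 21--43.

\bibitem{Opd88} E.~M. Opdam, \emph{Root systems and hypergeometric functions III, IV}, Compositio Math. \textbf{67} (1988), 21--49 and 191--209.

\bibitem{OpdActa} E.~M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{P} A. Pasquale, \emph{The $\Theta$-spherical transform and its inversion}, Math. Scand. \textbf{95} (2004), 265--284.

\bibitem{VSC} A.~P. Veselov, K.~L. Styrkas and O.~A. Chalykh, \emph{Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Theoret. and Math. Phys. \textbf{94} (1993), 182--197.

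\end{thebibliography}

\end{document}
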